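\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{recollection}[lemma]{Recollection}
\numberwithin{equation}{section}

\newcommand\bG{\mathbb G}
\newcommand\bH{\mathbb H}
\newcommand\bK{\mathbb K}
\newcommand\bU{\mathbb U}
\newcommand\cE{\mathcal E}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}

\title{Gauss maps, Stiefel quotients and equivariant finite type}
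\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\bU$ and $\bG$ be compact Lie groups. Chirvasitu has given eight equivalent forms of the finite-type condition for $\bU$-equivariant principal $\bG$-bundles over normal spaces, involving equivariant compactifications, finite complexes and associated bundles. We give a short proof of that theorem, resting on one explicit map from the total space to a Stiefel manifold. It uses no joins, transition functions or gauge transformations. It also shows that the characterizations by associated bundles do not require normality.
\end{abstract}

\noindent MSC 2020: 55R91; 55R10; 55R25; 54D35; 57S15

\tableofcontents

\section*{Introduction}

Our subject is the finite-type property for bundles equivariant under a compact Lie group $\bU$, in the framework of \cite[\S\S I.8, I.9]{td}. As in \cite{ch}, we call these \emph{bundles$_{\bU}$}.

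By a result of Phillips \cite[Proposition 2.9]{ph}, a matrix-algebra bundle over a normal space has finite type exactly when its underlying vector bundle does, and exactly when it extends to a compactification of the base. Chirvasitu carried this over first to equivariant subhomogeneous $C^*$ bundles \cite[Theorem A]{ch-obs} and then to principal bundles. The latter version, which we reprove, is the main result \cite[Theorem 0.1]{ch}.

\begin{theorem}\label{th:main}
  Suppose that a compact Lie group $\bU$ acts by automorphisms on a compact Lie group $\bG$, and let $\cP\to X$ be a principal $\bG$-bundle$_{\bU}$ over a $T_4$ $\bU$-space. The following are equivalent.
  \begin{enumerate}[(a),wide]
  \item\label{it:a} $\cP$ has finite type.
  \item\label{it:b} $\cP$ is a pullback of a principal $\bG$-bundle$_{\bU}$ over a finite $\bU$-CW complex.
  \item\label{it:c} $\cP$ extends to the universal equivariant compactification $\beta_{\bU}X$.
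  \item\label{it:d} $\cP$ extends to some equivariant compactification of $X$.
  \item\label{it:e} For every $\bU$-equivariant morphism $\bG\to\bK$ of compact Lie groups, the principal $\bK$-bundle$_{\bU}$ $\cP\times_{\bG}\bK$ has finite type.
  \item\label{it:f} For every real or complex $\bU$-equivariant $\bG$-representation $V$, the vector bundle$_{\bU}$ $\cP\times_{\bG}V$ has finite type.
  \item\label{it:g} The conclusion of \ref{it:f} holds for at least one faithful $V$.
  \item\label{it:h} The conclusion of \ref{it:e} holds for at least one embedding $\bG\to\bK$.
  \end{enumerate}
\end{theorem}

The only earlier proof we know of is that of \cite[\S 1]{ch}. It has three separate components:
\begin{itemize}[wide]
\item a classifying map into a join of bundles over orbits, for \ref{it:a} $\Rightarrow$ \ref{it:b};
\item the correspondence between vector bundles and unitary or orthogonal principal bundles, which brings in \ref{it:f} and \ref{it:g};
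\item and, for the main implication \ref{it:h} $\Rightarrow$ \ref{it:a}, an extension argument. One extends $\cP\times_{\bG}\bK$ to $\beta_{\bU}X$, describes its reduction to $\bG$ over $X$ by equivariant transition functions and gauge transformations, and extends the latter by means of a second map into a join.
\end{itemize}

One formula can replace all three. Under \ref{it:g}, the bundle $\cP\times_{\bG}V$ has an equivariant, fiberwise linear and injective map $\Phi$ into a $\bU$-representation $W$. Then
\begin{equation}\label{eq:map}
  p\longmapsto T_p\,(T_p^*T_p)^{-1/2},
  \qquad\text{where}\quad
  T_p(v):=\Phi[p,v],
\end{equation}
maps $\cP$ equivariantly into the \emph{Stiefel manifold} $\St(V,W)$ of linear isometries $V\to W$. Since $V$ is faithful, $\bG$ acts freely there. So $\cP$ is a pullback from the compact manifold $\St(V,W)/\bG$, and this gives \ref{it:g} $\Rightarrow$ \ref{it:b} directly. The remaining implications take a line or two each.

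The ingredients of \eqref{eq:map} are classical. $\Phi$ is a Gauss map (\cite[\S 3.5]{hus}; equivariantly, \cite[Proposition 2.4]{seg} and \cite[Proposition I.9.7]{td}). Quotients of Stiefel manifolds serve as classifying spaces in \cite[\S 19]{st}. The closest precedent is Schwede's use of the spaces $\St(V,W)/\bG$ to classify equivariant principal bundles when $\bU$ acts trivially on $\bG$ \cite[Definition 1.1.27 and Proposition 1.1.30]{sch}. Making a bundle embedding isometric by polar decomposition is also a standard device, used for instance in \cite[proof of Theorem 0.2]{ch-germ}. What we add is the observation that this construction needs only hypothesis \ref{it:g}, and so disposes of the whole theorem.

Normality is needed only for the partition of unity that assembles $\Phi$. Omitting that step yields a supplement.

\begin{corollary}\label{cor:any}
  Conditions \ref{it:a}, \ref{it:e}, \ref{it:f}, \ref{it:g} and \ref{it:h} are equivalent over every Hausdorff $\bU$-space $X$.
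\end{corollary}

\section{Pulling bundles back from Stiefel quotients}

Spaces are Hausdorff, and maps and actions are continuous. Representations are finite-dimensional, over either $\mathbb R$ or $\mathbb C$; the arguments are the same for both fields. We write ${}^ug$ for the action of $u\in\bU$ on $g\in\bG$. That action is automatically smooth, so $\bG\rtimes\bU$ is a compact Lie group. The compactification $\beta_{\bU}X$ \cite{dv} is characterized by the property that every $\bU$-map from $X$ to a compact $\bU$-space extends uniquely to a $\bU$-map on $\beta_{\bU}X$.

The following terminology agrees with \cite[Introduction and Remark 1.1]{ch}.

\begin{definition}
  \begin{enumerate}[(1),wide]
  \item A \emph{principal $\bG$-bundle$_{\bU}$} is a locally trivial principal $\bG$-bundle $\cP\to X$ whose projection is a map of $\bU$-spaces, with $u(pg)=(up)\,{}^ug$. For a \emph{vector bundle$_{\bU}$} one asks instead that $\bU$ act linearly between fibers.

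  \item A \emph{bundle map} is a $\bU$-map of total spaces, covering a map $f$ of bases, which is $\bG$-equivariant (in the principal case) or a linear isomorphism on each fiber (in the vector case). As usual, a bundle map $\cP\to\cQ$ over $f$ amounts to an isomorphism $\cP\cong f^*\cQ$.

  \item A bundle$_{\bU}$ has \emph{finite type} if its base is covered by finitely many invariant open sets, over each of which it admits a bundle map to a bundle$_{\bU}$ over some orbit $\bU/\bH$.

  \item A \emph{$\bU$-equivariant $\bG$-representation} is a representation $V$ of $\bG\rtimes\bU$. It is \emph{faithful} if $\bG$ acts faithfully. For $F=V$ or $F=\bK$ as in Theorem \ref{th:main}, the \emph{associated bundle} $\cP\times_{\bG}F$ consists of classes $[p,z]$, with $[pg,z]=[p,gz]$ and $u[p,z]=[up,uz]$.
  \end{enumerate}
\end{definition}

\begin{remark}\label{re:perm}
  Finite type passes to pullbacks, by pulling back the cover. It also passes to associated bundles, by keeping the cover and applying $-\times_{\bG}F$ to the bundle maps.
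\end{remark}

\begin{recollection}\label{rec}
  We use three standard facts about compact Lie groups.
  \begin{enumerate}[(I),wide]
  \item\label{f:pw} Every compact Lie group has a faithful representation, and every representation of a closed subgroup embeds in the restriction of a representation of the whole group \cite[Theorems III.4.1 and III.4.5]{btd}. (The real statements follow from the complex ones by complexification and restriction of scalars.)

  \item\label{f:tube} A principal $\bG$-bundle$_{\bU}$ $\cQ\to Y$ with compact base has finite type \cite[I.8.10]{td}. Indeed, $\bG\rtimes\bU$ acts on the compact space $\cQ$ by $(g,u)q=(uq)g^{-1}$, and its orbits are the restrictions of $\cQ$ to the $\bU$-orbits in $Y$. By the tube theorem \cite[Theorem II.5.4]{br} each orbit is an equivariant retract of an invariant open neighborhood, and finitely many such neighborhoods cover $\cQ$.

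  \item\label{f:cw} A compact smooth $\bU$-manifold admits a finite $\bU$-CW structure \cite[Corollary 7.2]{il}.
  \end{enumerate}
\end{recollection}

A \emph{Gauss map} for a vector bundle$_{\bU}$ $\cE$ is a $\bU$-map $\cE\to W$ into a $\bU$-representation that is linear and injective on every fiber. We include the usual existence argument.

\begin{lemma}\label{le:gauss}
  A vector bundle$_{\bU}$ $\cE\to X$ has a Gauss map if either
  \begin{enumerate}[(1),wide]
  \item\label{g:loc} it admits a bundle map to a bundle$_{\bU}$ over an orbit;
  \item\label{g:glob} or it has finite type and $X$ is normal.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \textbf{\ref{g:loc}:} A vector bundle$_{\bU}$ over $\bU/\bH$ is isomorphic to $\bU\times_{\bH}E$, where the $\bH$-representation $E$ is its fiber over the identity coset \cite[p.~130]{seg}. By Recollection \ref{rec}\ref{f:pw}, $E$ is an $\bH$-subrepresentation of some $\bU$-representation $W$. Then $[u,v]\mapsto uv$ is a Gauss map $\bU\times_{\bH}E\to W$. Compose it with the given bundle map.

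  \textbf{\ref{g:glob}:} Part \ref{g:loc} gives Gauss maps $\Phi_j:\cE|_{O_j}\to W_j$ over a finite invariant open cover $(O_j)_{j=1}^n$. By normality there is a partition of unity with closed supports $C_j\subseteq O_j$. Averaging over $\bU$ gives an invariant partition of unity $(\varphi_j)$ with $\varphi_j$ vanishing outside $\bU C_j\subseteq O_j$. The set $\bU C_j$ is closed because $\bU$ is compact, so $\varphi_j\Phi_j$ extends continuously by zero to $\cE$. Now
  \begin{equation*}
    \Phi:=(\varphi_1\Phi_1,\dots,\varphi_n\Phi_n):\cE\longrightarrow W_1\oplus\dots\oplus W_n
  \end{equation*}
  is equivariant and fiberwise linear. It is injective on the fiber over $x$ because some $\varphi_j(x)$ is non-zero.
\end{proof}

The next statement is the main step. It places no condition on the base.

\begin{proposition}\label{pr:st}
  Let $\cP$ be a principal $\bG$-bundle$_{\bU}$ and $V$ a faithful $\bU$-equivariant $\bG$-representation. If $\cP\times_{\bG}V$ has a Gauss map, then $\cP$ is a pullback of a principal $\bG$-bundle$_{\bU}$ over a compact smooth $\bU$-manifold.
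\end{proposition}
\begin{proof}
  Let $\Phi:\cP\times_{\bG}V\to W$ be the Gauss map. Give $V$ and $W$ inner products invariant under $\bG\rtimes\bU$ and $\bU$ respectively. The two groups $\bG$ and $\bU$ act on $\Hom(V,W)$ by
  \begin{equation*}
    T\cdot g:=Tg,\qquad u\cdot T:=uTu^{-1},
    \qquad\text{so that}\quad
    u\cdot(T\cdot g)=(u\cdot T)\cdot{}^ug.
  \end{equation*}
  These actions are smooth and preserve the compact submanifold $S:=\St(V,W)=\{T: T^*T=1\}$. The $\bG$-action on $S$ is free, since $Tg=T$ with $T$ injective forces $g$ to act trivially on $V$. By the quotient manifold theorem, $S\to S/\bG$ is therefore a principal $\bG$-bundle$_{\bU}$ over a compact smooth $\bU$-manifold. We check that \eqref{eq:map} is a bundle map $\cP\to S$.

  The linear map $T_p:v\mapsto\Phi[p,v]$ is injective and depends continuously on $p$. The identities $[pg,v]=[p,gv]$ and $[up,v]=u[p,u^{-1}v]$ give
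  \begin{equation}\label{eq:t}
    T_{pg}=T_p\,g,\qquad T_{up}=u\,T_p\,u^{-1}.
  \end{equation}
  For injective $T$ the operator $T^*T$ is positive definite, so $r(T):=T(T^*T)^{-1/2}$ is defined, is continuous in $T$, and lies in $S$. If $A$ and $B$ are linear isometric automorphisms of $W$ and $V$ respectively, then
  \begin{equation}\label{eq:r}
    r(ATB)=ATB\,(B^{-1}T^*TB)^{-1/2}=A\,r(T)\,B.
  \end{equation}
  By \eqref{eq:t} and \eqref{eq:r}, the map $p\mapsto r(T_p)$ commutes with both $\bG$ and $\bU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  We go from \ref{it:a} to \ref{it:g} along two routes, and return through \ref{it:b}, \ref{it:c} and \ref{it:d}.
  \begin{itemize}[wide,label={}]
  \item\textbf{\ref{it:a} $\Rightarrow$ \ref{it:f} $\Rightarrow$ \ref{it:g}:} Use Remark \ref{re:perm}, and then take for $V$ a faithful representation of $\bG\rtimes\bU$.

  \item\textbf{\ref{it:a} $\Rightarrow$ \ref{it:e} $\Rightarrow$ \ref{it:h}:} Use Remark \ref{re:perm}, and then take $\bK=\bG$.

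  \item\textbf{\ref{it:h} $\Rightarrow$ \ref{it:g}:} A faithful representation $V$ of $\bK\rtimes\bU$ restricts to one of $\bG\rtimes\bU$. The bundle $\cP\times_{\bG}V\cong(\cP\times_{\bG}\bK)\times_{\bK}V$ has finite type by Remark \ref{re:perm}.

  \item\textbf{\ref{it:g} $\Rightarrow$ \ref{it:b}:} By Lemma \ref{le:gauss}\ref{g:glob} and Proposition \ref{pr:st}, $\cP$ is a pullback from a compact smooth $\bU$-manifold. That manifold is a finite $\bU$-CW complex by Recollection \ref{rec}\ref{f:cw}.

  \item\textbf{\ref{it:b} $\Rightarrow$ \ref{it:c} $\Rightarrow$ \ref{it:d} $\Rightarrow$ \ref{it:a}:} Here we argue as in \cite{ch}. A finite $\bU$-CW complex is compact, so the map from $X$ in \ref{it:b} factors through $\beta_{\bU}X$. This gives \ref{it:c}, and with it \ref{it:d}. Finally, a bundle over a compactification has finite type by Recollection \ref{rec}\ref{f:tube}, and hence so does its pullback to $X$. \qedhere
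  \end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:any}]
  Neither route from \ref{it:a} to \ref{it:g} used normality. Conversely, assume \ref{it:g}. By Lemma \ref{le:gauss}\ref{g:loc}, $\cP\times_{\bG}V$ has Gauss maps over the members $O_j$ of a finite invariant open cover. By Proposition \ref{pr:st} each $\cP|_{O_j}$ is a pullback from a compact base, so has finite type. The resulting finite covers of the $O_j$ together show that $\cP$ has finite type.
\end{proof}

\begin{remarks}
  \begin{enumerate}[(1),wide]
  \item Sending an isometry to its image maps $\St(V,W)/\bG$ to the Grassmannian of $(\dim V)$-planes in $W$. The composite from $X$ to the Grassmannian is the usual classifying map of $\cP\times_{\bG}V$ (cf.\ \cite[Remark 1.4(2)]{ch}), and its lift to $\St(V,W)/\bG$ records the reduction of the structure group to $\bG$. The vector bundle and the reduction are thus encoded by a single map into a compact space. This is why the reduction never has to be extended separately.

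  \item The triangulation theorem, Recollection \ref{rec}\ref{f:cw}, serves only to supply the cell structure named in \ref{it:b}. With ``compact smooth $\bU$-manifold'' in place of ``finite $\bU$-CW complex'' the proof makes no use of it, so the equivalence of the other seven conditions is independent of it. The argument of \cite{ch} needs a corresponding input, left implicit there: a finite $\bU$-CW structure on the quotient of a join by $\bG$.
  \end{enumerate}
\end{remarks}

\end{document}
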